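\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bE}{\overline{\mathscr{E}}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\Ox}{\mathcal{O}^{\times}}
\newcommand{\gp}{\mathrm{gp}}
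\newcommand{\op}{\mathrm{op}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Vir}{\mathbf{Vir}}
\newcommand{\Tors}{\mathbf{Tors}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\Opn}{\mathbf{Open}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\FM}{\mathfrak{FM}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\logpt}{*_{\log}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Virtual morphisms, motivic spectra, and little disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every fs log scheme with Zariski log structure, over an arbitrary base, we attach a commutative algebra in the stable motivic homotopy category of its underlying scheme. We prove that this algebra is coherently functorial for virtual morphisms and is characterized by its values on torus torsors. It computes the cohomology of the interior in the log smooth case, and it realizes to Kato--Nakayama and Kummer \'etale cohomology. Thus every motivic spectrum defines a cohomology theory on which tangential basepoints act, with no restriction on the coefficients.

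Conversely, for log smooth schemes and their Deligne--Faltings variants, every map between these algebras has an underlying virtual morphism. As an application, the logarithmic operad of Dupont, Panzer and Pym makes the suspension spectra of the configuration schemes of the affine line into an operad over the integers. Its complex realization is the little $2$-disks operad, and its real realization is the little intervals operad.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A tangential basepoint of a smooth variety is not a point of that variety, yet it acts on cohomology and on local systems as if it were one \cite{Deligne}. Dupont, Panzer and Pym \cite{DPP} account for this using Howell's virtual morphisms of log schemes \cite{Howell}. These are the maps that respect the inclusion $\Ox\to\cM^{\gp}$, but not necessarily the structure map $\cM\to\mathcal{O}$. Tangential basepoints are the virtual morphisms from a point, and the compositions in the little disks operad are virtual morphisms between log schemes over $\ZZ$. The same authors prove that Betti and de Rham cohomology are functorial for such maps. In \cite[\S1.7]{DPP} they ask for the motivic structure behind this fact, and for its counterpart in other cohomology theories.

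Over a field and with rational coefficients, an answer is provided by Shuklin \cite{Shuklin}. He builds a motive from the symmetric powers of the sheaf $\cM^{\gp}$, which visibly depend only on virtual data. This leaves out several of the situations in which tangential basepoints are needed:
\begin{itemize}
\item With integral or torsion coefficients, the cochains on a circle are not a free commutative algebra, so symmetric powers give the wrong result.
\item The moduli spaces and basepoints of Grothendieck--Teichm\"uller theory are defined over $\ZZ$, and their good reduction at every prime is part of the structure.
\item For the motivic sphere spectrum, the class of a unit is not additive: one has $[ab]=[a]+[b]+\eta[a][b]$. So the sheaf of groups $\Ox$ does not map to the Tate object in the way that the rational formula requires.
\end{itemize}

This paper removes these restrictions. The idea is to work with the splittings of $\Ox\to\cM^{\gp}$ in place of the sheaf $\cM^{\gp}$ itself. When $\cM^{\gp}/\Ox$ is constant, the splittings form a torus torsor, which is a scheme and so has a motive. In general, each Zariski open set carries a best approximating torsor, and we glue the motives of these torsors by a universal property:
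\begin{quote}
\textbf{The motive of a log scheme is the universal algebra over which its log structure splits.}
\end{quote}
This description makes no use of the map $\cM\to\mathcal{O}$, which is why virtual morphisms act.

\subsection{The motive of a log scheme}
Let $\SH(S)$ be the stable motivic homotopy category of a scheme $S$. We work with the virtual log schemes $X=(\uX,\cE_X)$ of Definition~\ref{def:vir}. Every fs log scheme with Zariski log structure is one, with $\cE_X=\cM_X^{\gp}$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a functor of $\infty$-categories that assigns to every virtual log scheme $X$ a commutative algebra $\cA_X$ in $\SH(\uX)$, and to every virtual morphism $\phi\colon X\to Y$ a map $\phi^*\cA_Y\to\cA_X$, with the following properties:
\begin{enumerate}
\item If $\phi$ is strict, then $\phi^*\cA_Y\to\cA_X$ is an isomorphism.
\item If $\cE_X/\Ox$ is constant and $p\colon P\to\uX$ is the torsor of splittings, then $\cA_X\cong p_*\one$, naturally in $X$.
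\end{enumerate}
Any functor with these two properties is canonically isomorphic to $\cA$. Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item If $X$ is log smooth over a scheme $B$, and $j\colon X^\circ\to\uX$ is the locus where its log structure is trivial, then $\cA_X\to j_*\one$ is an isomorphism.
\item If $f\colon X'\to X$ is a log modification, then $\cA_X\to f_*\cA_{X'}$ is an isomorphism.
\end{enumerate}
\end{theorem}

Parts (1) and (2) and the uniqueness are proved in Section~\ref{sec:algebra}, and parts (3) and (4) in Section~\ref{sec:smooth}. Neither resolution of singularities nor \'etale descent is used, and no prime is inverted.

For a spectrum $E\in\SH(B)$ and a virtual log scheme $\pi\colon X\to B$, we can now put
\[
E(X):=\pi_*(\cA_X\otimes\pi^*E),\qquad h(X):=\pi_*\cA_X .
\]
This extends motivic cohomology, homotopy $K$-theory, algebraic cobordism and stable cohomotopy to the category of virtual morphisms. In Section~\ref{sec:smooth} we also show that tangential basepoints give symmetric monoidal fibre functors on unipotent motivic local systems over any base.

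\subsection{Recovering virtual morphisms}
One may ask whether some still weaker notion of morphism would do as well. The answer is no, for the log schemes of Deligne--Faltings type (Definition~\ref{def:DF}). This class contains the log smooth schemes, the strata of strict normal crossing divisors, and the moduli spaces of \cite{DPP}.

\begin{theorem}\label{thm:converse}
Let $B$ be $\Spec\ZZ$ or the spectrum of a field, and let $X$ and $Y$ be of Deligne--Faltings type over $B$. Then the motivic cohomology group $H^{1,1}(X)$ is $\Gamma(X,\cE_X)$. For every $B$-morphism $f\colon\uX\to\uY$, the map
\[
\{\text{virtual morphisms $X\to Y$ over $f$}\}\longrightarrow\pi_0\Map(f^*\cA_Y,\cA_X)
\]
has a canonical retraction, compatible with composition.
\end{theorem}

This is proved in Section~\ref{sec:weight-one}.

\subsection{Realizations and little disks}
In Section~\ref{sec:realizations} we identify the complex, real and \'etale realizations of $\cA_X$. They are the cochains on the Kato--Nakayama space, the cochains on its real locus, and the Kummer \'etale cochains. In particular, Kummer \'etale cohomology is functorial for virtual morphisms in all characteristics. In Section~\ref{sec:disks} we apply the theory to the operad of \cite{DPP}.

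\begin{theorem}\label{thm:operad}
The spectra $\Sigma^\infty_+\Conf_n(\AF^1_\ZZ)$, $n\ge2$, form an operad of cocommutative coalgebras in $\SH(\ZZ)$. Each of them is a finite sum of spheres $\one(k)[k]$. The complex realization of this operad is the suspension spectrum of the little $2$-disks operad, and its real realization is the suspension spectrum of the little $1$-disks operad.
\end{theorem}

\subsection{Relations to other works and open questions}

\subsubsection{Motives of log schemes}
The closest earlier result is Shuklin's \cite{Shuklin}, which follows a proposal of Howell \cite{Howell}. It gives an $\infty$-functor on virtual log schemes over a field, with rational coefficients. For ordinary morphisms, cohomology theories of log schemes with general coefficients come from the work of Binda, Park and {\O}stv{\ae}r \cite{BPO} and of Park \cite{ParkA1}. Park also studies the effect of virtual isomorphisms \cite{ParkSix}. What is new in Theorem~\ref{thm:main} is functoriality for all virtual morphisms over the sphere spectrum and over any base, together with the characterization by torus torsors.

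\subsubsection{Basepoints and operads}
Motivic tangential basepoints go back to Deligne and Goncharov \cite{DG} and Levine \cite{Levine}. Tur-Dorvault \cite{TD} constructs them, and the associated fundamental groupoid, using logarithmic motives. Vaintrob \cite{Vaintrob} gave a logarithmic model of the framed little disks operad with ordinary morphisms. The question of a motivic structure on the unframed operad was raised by Morava \cite{Morava}.

\subsubsection{What is not proved here}
Our results are foundational. They say nothing new about the deeper problem behind \cite{DPP}, which is to compare the Grothendieck--Teichm\"uller group with the absolute Galois group. We assume that log structures are Zariski, whereas Shuklin allows \'etale ones. We do not write out a comparison with the motives of \cite{Shuklin} or \cite{ParkA1}. Integral crystalline cohomology is not $\AF^1$-invariant and lies outside our framework.

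\subsection*{Conventions and notation}
Schemes are noetherian of finite Krull dimension, and $\Sch$ denotes their category. A lattice is a finitely generated free abelian group. Log schemes are fs, and their log structures are sheaves in the Zariski topology. A base scheme $B$ always has the trivial log structure. Algebras are commutative in the $\infty$-categorical sense. We write $\phi^*$ and $\phi_*$ for the functors attached to the morphism of schemes underlying $\phi$.

\section{Virtual log schemes and torus torsors}\label{sec:virtual}

\subsection{Virtual log schemes}
We call a Zariski sheaf \defn{constructible} if the scheme has a finite partition into locally closed subsets, on each of which the sheaf is constant with finitely generated value.

\begin{definition}\label{def:vir}
A \defn{virtual log scheme} $X$ is a scheme $\uX$ with an injection $\Ox_X\to\cE_X$ of Zariski sheaves of abelian groups, whose cokernel $\bE_X$ is constructible with torsion-free stalks. A \defn{virtual morphism} $X\to Y$ is a morphism $f\colon\uX\to\uY$ together with a homomorphism $f^{-1}\cE_Y\to\cE_X$ that is compatible with the pullback of units. We write $\Vir$ for the resulting category.
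\end{definition}

The pullback $f^*\cE_Y$ is the pushout of $f^{-1}\cE_Y$ along $f^{-1}\Ox_Y\to\Ox_X$. Its quotient by $\Ox_X$ is $f^{-1}\bE_Y$. A morphism is \defn{strict} if $f^*\cE_Y\to\cE_X$ is an isomorphism. Open subsets of $\uX$ and field-valued points of $\uX$ will always carry the strict structure. Products over a scheme are formed by pulling back the two sheaves and taking their pushout over $\Ox$.

A log scheme $X$ gives the virtual log scheme with $\cE_X=\cM_X^{\gp}$. The morphisms between such objects are the virtual morphisms of \cite[\S2]{DPP}.

\begin{lemma}\label{lem:sections}
Let $X\in\Vir$. The group $\Gamma(X,\bE_X)$ is a lattice. For $x\in\uX$, the map $\Gamma(U,\bE_X)\to\bE_{X,x}$ is an isomorphism for all sufficiently small open neighbourhoods $U$ of $x$.
\end{lemma}

\begin{proof}
Choose a finite partition into irreducible locally closed strata on which $\bE_X$ is constant. A section over an open set is determined by its germs at the generic points of the strata that meet this set. This proves the first assertion.

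Suppose that $U$ misses every stratum whose closure does not contain $x$. Then each smaller neighbourhood of $x$ contains the same generic points of strata as $U$, so the map to the stalk is injective. It is surjective for small $U$ because the stalk is finitely generated.
\end{proof}

\subsection{Torus torsors}
Let $\Tors$ be the category of triples $T=(S,\Lambda,\cE)$, where $S$ is a scheme, $\Lambda$ is a lattice, and $\cE$ is an extension of the constant sheaf $\Lambda$ by $\Ox_S$. A morphism $T\to T'$ is a virtual morphism together with a homomorphism $\Lambda'\to\Lambda$ that induces the same map on quotient sheaves. Forgetting the lattice gives a functor $\Tors\to\Vir$. The naturality in Theorem~\ref{thm:main}(2) is understood with respect to $\Tors$.

\begin{definition}
The \defn{torsor of splittings} $p\colon P(T)\to S$ is the scheme whose points over $g\colon S'\to S$ are the retractions $g^*\cE\to\Ox_{S'}$.
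\end{definition}

It is a Zariski-locally trivial torsor under the torus $\Hom(\Lambda,\Gm)$. Retractions can be composed with homomorphisms of extensions, so $P$ is a functor on $\Tors$. It commutes with base change and with products over $S$. The universal retraction is a virtual morphism $P(T)\to T$.

\begin{example}\label{ex:split}
For a lattice $\Lambda$, let $B_\Lambda$ be the split extension $\Ox_B\oplus\Lambda$ on $B$. Then $P(B_\Lambda)=\Hom(\Lambda,\Gm)$. A $B$-morphism $X\to B_\Lambda$ is the same as a homomorphism $\Lambda\to\Gamma(X,\cE_X)$. For $\Lambda=\ZZ$ we obtain the log point $\logpt$, with $P(\logpt)=\Gm$.
\end{example}

\subsection{The envelope}
Every virtual log scheme has a canonical approximation in $\Tors$.

\begin{definition}
The \defn{envelope} of $X\in\Vir$ is the object $X^\sharp=(\uX,\Lambda,\cE^\sharp)$ of $\Tors$ in which $\Lambda=\Gamma(X,\bE_X)$ and $\cE^\sharp$ is the pullback of the extension $\cE_X$ along $\Lambda\to\bE_X$.
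\end{definition}

The envelope is a functor $\Vir\to\Tors$, and there is a natural virtual morphism $X\to X^\sharp$. For $T\in\Tors$ there is also a natural map $T^\sharp\to T$ in $\Tors$, and the composite $T\to T^\sharp\to T$ is the identity in $\Vir$.

The envelope does not commute with restriction to open sets. However, Lemma~\ref{lem:sections} shows that if $\xi$ is a field-valued point of $X$, then
\begin{equation}\label{eq:envelope}
\xi^*(U^\sharp)\cong\xi^\sharp\quad\text{for all sufficiently small neighbourhoods $U$ of $\xi$.}
\end{equation}

\section{The motivic algebra of a virtual log scheme}\label{sec:algebra}

\subsection{Recollections}
We use the following properties of $\SH$; see \cite{Ayoub,CD}, and \cite[Proposition~B.3]{BH} for the last one.
\begin{enumerate}
\item[(S1)] For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$, which satisfies base change and the projection formula. Hence smooth pullback commutes with all pushforwards. Isomorphisms can be detected on a Zariski cover.
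\item[(S2)] For a closed immersion $i$ with open complement $j$, there is a cofibre sequence $j_\sharp j^*\to\mathrm{id}\to i_*i^*$, and $i_*$ is fully faithful.
\item[(S3)] The functor $(\pi\colon W\to S)\mapsto\pi_*\pi^*M$ is $\AF^1$-invariant for every $M\in\SH(S)$. One has $\Sigma^\infty_+\Gm=\one\oplus\one(1)[1]$, and $\one(1)$ is invertible.
\item[(S4)] Proper pushforward satisfies base change and the projection formula.
\item[(S5)] The pullbacks to the residue fields of $S$ are jointly conservative on $\SH(S)$.
\end{enumerate}

Let $\Alg(S)$ be the presentable $\infty$-category of algebras in $\SH(S)$. These assemble into a fibration $\Alg\to\Sch^{\op}$. A morphism $(S',R')\to(S,R)$ in $\Alg$ consists of $f\colon S\to S'$ and a map $f^*R'\to R$. The fibration is cocartesian by means of the functors $f^*$, and cartesian by means of the functors $f_*$. If $\mathbf{K}$ is a category over $\Sch$, a \defn{section over $\mathbf{K}$} is a functor $\mathbf{K}^{\op}\to\Alg$ over $\Sch^{\op}$.

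For example, $(q\colon W\to S)\mapsto q_*\one$ is a section over the category of arrows of $\Sch$. Composing with $P$ gives a section over $\Tors$, which we denote by
\[
C(T):=p_*\one_{P(T)}\in\Alg(S).
\]

\begin{lemma}\label{lem:torsor}
For $M\in\SH(S)$, the map $C(T)\otimes M\to p_*p^*M$ is an isomorphism. The formation of $C(T)$ commutes with arbitrary base change, and $C(T)\otimes C(T')\cong C(T\times_ST')$.
\end{lemma}

\begin{proof}
The assertions are Zariski-local, so we may assume that $P(T)=\Gm^r\times S$. By (S1) we have $p_*p^*M=\underline{\Hom}(p_\sharp\one,M)$, and $p_\sharp\one$ commutes with base change. By (S3), the object $p_\sharp\one$ is a finite sum of invertible objects, hence dualizable. This gives the first two assertions. The third follows from the first with $M=C(T')$, by smooth base change.
\end{proof}

\subsection{Presheaves of algebras}
Let $\Opn$ be the category of pairs $(S,U)$ with $U\subset S$ open. Its morphisms $(S,U)\to(S',U')$ are the maps $f\colon S\to S'$ with $f(U)\subset U'$. The projection $(S,U)\mapsto S$ is a cartesian fibration. Define $\Pre\to\Sch^{\op}$ by the formula
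\[
\Hom_{\Sch^{\op}}(K,\Pre)=\Hom_{\Sch^{\op}}(K\times_{\Sch^{\op}}\Opn^{\op},\Alg).
\]
The fibre $\Pre(S)$ is the $\infty$-category of presheaves $F$ on the open subsets of $S$ with values in $\Alg(S)$. By the dual of \cite[Corollary~3.2.2.13]{HTT}, $\Pre$ is a cartesian fibration, with transport
\[
(f_*F)(U')=f_*\bigl(F(f^{-1}U')\bigr).
\]
Writing $j_U$ for the inclusion of $U$, we have a functor over $\Sch^{\op}$ given by
\[
\iota\colon\Alg\to\Pre,\qquad(\iota R)(U)=j_{U*}j_U^*R .
\]

\begin{lemma}\label{lem:adjoint}
The functor $\iota$ has a left adjoint $L$ relative to $\Sch^{\op}$. For $F\in\Pre(S)$ and a field-valued point $\xi$ of $S$, the unit induces an isomorphism
\[
\colim_{U\ni\xi}\ \xi^*F(U)\xrightarrow{\ \sim\ }\xi^*LF .
\]
\end{lemma}

\begin{proof}
On each fibre, $\iota$ is accessible, and it preserves limits by (S1). So it has a fibrewise left adjoint. It preserves cartesian edges, because restriction to an open set commutes with pushforward. The relative left adjoint therefore exists by \cite[Proposition~7.3.2.6]{HA}.

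Let $G$ be an algebra over the field of definition of $\xi$. The value of $\iota\xi_*G$ on $U$ is $\xi_*G$ if $\xi\in U$, and is the terminal algebra $0$ otherwise. So $\iota\xi_*G$ is the right Kan extension of the constant diagram $\xi_*G$ on the neighbourhoods of $\xi$. It follows that
\[
\Map(\xi^*LF,G)=\Map(F,\iota\xi_*G)=\Map\Bigl(\colim_{U\ni\xi}\xi^*F(U),\,G\Bigr),
\]
and the Yoneda lemma concludes the proof.
\end{proof}

\subsection{The construction}
Given $X\in\Vir$ and an open set $U\subset\uX$, we have a morphism of schemes $P(U^\sharp)\to\uX$, functorial in the pair $(X,U)$. Pushing forward the unit along it defines a functor
\[
s\colon\Vir^{\op}\to\Pre,\qquad s_X(U)=j_{U*}C(U^\sharp).
\]

\begin{definition}
The \defn{motivic algebra} is the section $\cA:=L\circ s$ over $\Vir$.
\end{definition}

Thus a map from $\cA_X$ to an algebra $R$ is a compatible family of maps $C(U^\sharp)\to R|_U$. One may think of it as a compatible family of $R$-valued splittings of the log structure. Evaluating the unit $s\to\iota\cA$ on $U=\uX$ gives a natural map
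\[
\eta_X\colon C(X^\sharp)\to\cA_X .
\]
We will use the universal property in the following form.

\begin{lemma}\label{lem:universal}
Let $\mathbf{K}$ be $\Vir$, or a category of log schemes over a base that is stable under passing to open subsets, with either virtual or ordinary morphisms. Let $\cB$ be a section over $\mathbf{K}$ such that $j_U^*\cB_X\to\cB_U$ is an isomorphism for all open sets $U$. Then every natural transformation $C(X^\sharp)\to\cB_X$ factors canonically through $\eta$, by a natural transformation $\cA\to\cB$.
\end{lemma}

\begin{proof}
The maps $j_{U*}C(U^\sharp)\to j_{U*}\cB_U\cong j_{U*}j_U^*\cB_X$ are natural in $(X,U)$. They define a map $s\to\iota\cB$, whose adjoint is the required transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), (2) and uniqueness]
Let $\xi$ be a field-valued point of $X$. By Lemma~\ref{lem:adjoint}, $\xi^*\cA_X$ is the filtered colimit of the algebras $\xi^*C(U^\sharp)$. By Lemma~\ref{lem:torsor} and \eqref{eq:envelope}, the map $\xi^*C(U^\sharp)\to C(\xi^\sharp)$ is an isomorphism for small $U$. So the system is eventually constant. For small $U$, naturality of the unit gives a commutative square
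\[
\begin{array}{ccc}
\xi^*C(U^\sharp)&\xrightarrow{\ \sim\ }&\xi^*\cA_X\\[2pt]
\big\downarrow{\scriptstyle\wr}&&\big\downarrow\\[2pt]
C(\xi^\sharp)&\xrightarrow{\ \sim\ }&\cA_\xi ,
\end{array}
\]
in which the bottom isomorphism is the case $X=\xi$ of the top one. Therefore
\begin{equation}\label{eq:stalk}
\xi^*\cA_X\cong\cA_\xi\cong C(\xi^\sharp).
\end{equation}
If $\phi\colon X\to Y$ is strict, apply \eqref{eq:stalk} to $\xi$ and to $\phi\xi$. This shows that $\phi^*\cA_Y\to\cA_X$ is an isomorphism at $\xi$, and (1) follows from (S5).

For $T\in\Tors$, consider the natural composite $C(T)\to C(T^\sharp)\to\cA_T$. It is an isomorphism at every point by \eqref{eq:stalk} and Lemma~\ref{lem:torsor}. This proves (2).

Finally, let $\cB$ be a section over $\Vir$ that satisfies (1) and is equipped with an isomorphism $C\cong\cB|_{\Tors}$. The morphisms $X\to X^\sharp$ give natural maps $C(X^\sharp)\cong\cB_{X^\sharp}\to\cB_X$. Lemma~\ref{lem:universal} then gives a map $\theta\colon\cA\to\cB$. For a point $\xi$, the morphism $\xi\to\xi^\sharp$ is an isomorphism in $\Vir$, so $\theta_\xi$ is an isomorphism. Both sections satisfy (1), so $\theta$ is an isomorphism by (S5).
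\end{proof}

\subsection{Products}

\begin{proposition}\label{prop:products}
For $X,Y\in\Vir$ with the same underlying scheme $S$, the map $\cA_X\otimes\cA_Y\to\cA_{X\times_SY}$ is an isomorphism. On virtual log schemes whose underlying schemes are proper over $B$, the functor $h$ commutes with base change in $B$ and sends finite products to tensor products.
\end{proposition}

\begin{proof}
The first assertion holds at every point by \eqref{eq:stalk} and Lemma~\ref{lem:torsor}. The others follow from it, from Theorem~\ref{thm:main}(1), and from (S4).
\end{proof}

\begin{example}
We have $h(\logpt)=h(\Gm)=\one\oplus\one(-1)[-1]$. A virtual $B$-point of $\logpt$ is a unit $\lambda$ on $B$, and it acts on $h(\logpt)$ by evaluation at the point $\lambda$ of $\Gm$.
\end{example}

\section{Log smooth schemes and tangential basepoints}\label{sec:smooth}

\subsection{Restriction to the interior}
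The following theorem contains Theorem~\ref{thm:main}(3) as the case $E=\one$.

\begin{theorem}\label{thm:smooth}
Let $\pi\colon X\to B$ be log smooth and of finite type, and let $j\colon X^\circ\to\uX$ be the locus where the log structure is trivial. For every $E\in\SH(B)$, the restriction map
\[
\beta_X\colon\cA_X\otimes\pi^*E\to j_*j^*\pi^*E
\]
is an isomorphism.
\end{theorem}

The proof reduces to toric varieties, using an idea from \cite{Olsson}. It then applies a version of the usual contraction lemma for conic sheaves.

\begin{proof}
By (S1) and Theorem~\ref{thm:main}(1), the map $\beta_X$ commutes with strict smooth pullback. For a sharp fs monoid $Q$, let $A_Q$ be the affine toric log scheme over $B$, and let $D=\Hom(Q^{\gp},\Gm)$ be its open torus.

\emph{Step 1: reduction to $A_Q$.} Zariski-locally, $X$ has a chart $c\colon X\to A_Q$ with $Q$ sharp. Consider the strict morphism
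\[
a\colon X\times_BD\to A_Q,\qquad(x,t)\mapsto t\cdot c(x).
\]
Its source and target are log smooth over $B$. The induced map on logarithmic one-forms is split injective, since its component in the forms on $D$ is an isomorphism. So $a$ is log smooth, and being strict it is smooth \cite[3.8, 3.12]{Kato}. The theorem for $A_Q$ thus implies the theorem for $X\times_BD$. The projection $X\times_BD\to X$ is strict and smooth and has a section, so the theorem for $X$ follows.

\emph{Step 2: reduction to global sections.} Let $X=A_Q$. We argue by induction on the rank of $Q$, the case of rank zero being trivial. Let $i\colon B\to A_Q$ be the vertex. Its complement is covered by the open sets attached to the nonzero faces $F$ of $Q$, and each of these is the product of $A_{Q/F}$ with a torus. By induction, the cofibre $K$ of $\beta_X$ vanishes off the vertex. Hence $K=i_*i^*K$ by (S2), and $\pi_*K=i^*K$. It is therefore enough to prove that $\pi_*\beta_X$ is an isomorphism.

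Put $N=\cA_X\otimes\pi^*E$. The monomials define a virtual morphism $r\colon A_Q\to B_{Q^{\gp}}$, as in Example~\ref{ex:split}. It induces a map
\[
r^*\colon h(D)\otimes E\to\pi_*N .
\]
The restriction of $r$ to $D$ is the universal retraction $D\to B_{Q^{\gp}}$. So the composite $\pi_*\beta_X\circ r^*$ is the isomorphism of Lemma~\ref{lem:torsor}. The restriction of $r$ to the vertex is an isomorphism of virtual log schemes. So the composite of $r^*$ with $\pi_*N\to i^*N$ is also an isomorphism. It remains to show that $\pi_*N\to i^*N$ is an isomorphism.

\emph{Step 3: contraction.} By (S2), the fibre of $N\to i_*i^*N$ has a finite filtration whose graded pieces are the extensions by zero of the objects $N|_O$. Here $O$ runs through the torus orbits other than the vertex. We show that $\pi_*$ kills each piece.

Let $O$ correspond to the face $F\neq0$. The lattice of $\cE_X|_O$ is $Q^{\gp}/F^{\gp}$, and lifting a basis to $Q^{\gp}$ splits the extension. By Theorem~\ref{thm:main}(1) and (2), we have $N|_O\cong(\pi^*M)|_O$ for some $M\in\SH(B)$. Let $Z$ be the closure of $O$, and put $Z'=Z\setminus O$. Give both their monomial scheme structures. By (S2), the image of our graded piece under $\pi_*$ is the fibre of
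\begin{equation}\label{eq:contract}
\pi_{Z*}\pi_Z^*M\to\pi_{Z'*}\pi_{Z'}^*M .
\end{equation}
Choose a homomorphism $Q\to\NN$ that is positive on $Q\setminus\{0\}$. It defines a map $\AF^1\times A_Q\to A_Q$, which is an $\AF^1$-homotopy from the identity to the projection onto the vertex. This homotopy preserves $Z$ and $Z'$, and both contain the vertex because $F\neq0$. By (S3), pullback from $B$ identifies both sides of \eqref{eq:contract} with $M$. So the fibre vanishes.
\end{proof}

\subsection{Deligne--Faltings log schemes}

\begin{definition}\label{def:DF}
A virtual log scheme $X$ is of \defn{Deligne--Faltings type} over $B$ if $X=Y\times_{\uY}T$, where $Y$ is log smooth and of finite type over $B$, and $T\in\Tors$ has underlying scheme $\uY$. Its \defn{interior} is the smooth $B$-scheme $X^\circ:=P(T)|_{Y^\circ}$.
\end{definition}

The universal retraction gives a virtual morphism $X^\circ\to X$. The basic example is the log scheme that \cite[\S2]{DPP} attaches to a strict normal crossing pair and a sum of line bundles. Its interior is the associated torus bundle over the complement of the divisor.

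\begin{corollary}\label{cor:DF}
If $X$ is of Deligne--Faltings type, then $E(X)\to E(X^\circ)$ is an isomorphism for every $E\in\SH(B)$.
\end{corollary}

\begin{proof}
Let $Y_P$ be the scheme $P(T)$ with the log structure pulled back from $Y$. It is log smooth with interior $X^\circ$, and $X^\circ\to X$ factors through it. By Proposition~\ref{prop:products} and Lemma~\ref{lem:torsor},
\[
\cA_X\otimes\pi^*E\cong C(T)\otimes\cA_Y\otimes\pi^*E\cong p_*p^*(\cA_Y\otimes\pi^*E).
\]
So $E(X)\cong E(Y_P)$, and Theorem~\ref{thm:smooth} gives $E(Y_P)\cong E(X^\circ)$.
\end{proof}

Consequently, a virtual morphism $X\to X'$ between two such objects induces a map $E(X'^\circ)\to E(X^\circ)$, even when there is no corresponding map of schemes $X^\circ\to X'^\circ$. These maps are compatible with composition up to coherent homotopy. They are the motivic form of the regularized pullbacks of \cite[\S7]{DPP}.

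\subsection{Log modifications}
By a \defn{log modification} we mean a morphism $f\colon X'\to X$ that is, Zariski-locally on $X$, the pullback along a chart $X\to A_Q$ of the toric morphism $A'\to A_Q$ given by a subdivision. Here the toric schemes are taken over $\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
The assertion is local on $X$. By (S4) and Theorem~\ref{thm:main}(1), it is stable under strict base change, so we may assume that $f$ is $A'\to A_Q$. Both schemes are log smooth over $\ZZ$, with the same interior. By Theorem~\ref{thm:smooth}, both $\cA_X$ and $f_*\cA_{X'}$ are the pushforward of the unit from this interior.
\end{proof}

\subsection{Fibre functors}
Deligne introduced tangential basepoints in order to take fibres of local systems. Let $\mathrm{Loc}(X)$ be the symmetric monoidal $\infty$-category of dualizable $\cA_X$-modules in $\SH(\uX)$. By Theorem~\ref{thm:main}, it is contravariantly functorial for virtual morphisms.

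\begin{proposition}\label{prop:fibre}
Let $X$ be log smooth and of finite type over $B$. Then restriction $\mathrm{Loc}(X)\to\SH(X^\circ)$ is fully faithful. Its image contains the thick subcategory generated by the restrictions of the dualizable objects of $\SH(\uX)$. Every virtual $B$-point of $X$ therefore defines an exact symmetric monoidal functor from this subcategory to $\SH(B)$.
\end{proposition}

\begin{proof}
Restriction of $\cA_X$-modules to $X^\circ$ is symmetric monoidal, with right adjoint $j_*$. For a dualizable module $N$, the projection formula gives $j_*j^*N\cong N\otimes_{\cA_X}j_*\one$. This is $N$ by Theorem~\ref{thm:smooth}, which proves full faithfulness. The image is then thick, because $\mathrm{Loc}(X)$ is stable and idempotent complete. It contains $j^*M=j^*(\cA_X\otimes M)$ for every dualizable $M$.
\end{proof}

In particular, the fibre functors apply to all iterated extensions of constant dualizable motives on $X^\circ$. Similarly, any two virtual $B$-points of $X$ give two augmentations of $h(X)$, and hence a motivic path algebra $\one\otimes_{h(X)}\one$. It is natural for pointed virtual morphisms.

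\section{Weight one}\label{sec:weight-one}

In this section $B$ is $\Spec\ZZ$ or the spectrum of a field. Let $H\ZZ\in\SH(B)$ be the motivic cohomology spectrum, and put
\[
H^{1,1}(X):=\pi_0\Map\bigl(\one,H\ZZ(X)(1)[1]\bigr).
\]
For a smooth $B$-scheme $W$ there is a natural isomorphism $\Ox(W)\cong H^{1,1}(W)$; see \cite{Spitzweck} for the case $B=\Spec\ZZ$.

The coordinate on $\Gm$ gives a class in $H^{1,1}(\Gm)=H^{1,1}(\logpt)$. By Example~\ref{ex:split}, a section of $\cE_X$ is a morphism $X\to\logpt$. Pulling back the class defines a map
\[
\mathrm{cl}\colon\Gamma(X,\cE_X)\to H^{1,1}(X).
\]
It is natural for all virtual morphisms, and for a smooth scheme it is the isomorphism just recalled.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $X=X_0\times_{\uX}T$ with $X_0$ log smooth. We claim that
\begin{equation}\label{eq:units}
\Gamma(X,\cE_X)\to\Ox(X^\circ)
\end{equation}
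is bijective. This is local on $\uX$, so we may assume that $\uX$ is connected and that $T$ is split of rank $r$. Since $X_0$ is log regular, $\uX$ is normal and $\cM^{\gp}_{X_0}=j_*\Ox$, where $j$ is the inclusion of the dense open set $X_0^\circ$; see \cite{KatoToric} and \cite[Proposition~2.6]{Niziol}. So $X_0^\circ$ is integral. The units on $X^\circ=X_0^\circ\times\Gm^r$ are then the products of a unit on $X_0^\circ$ with a monomial. This proves the claim.

By \eqref{eq:units} and Corollary~\ref{cor:DF}, restriction to $X^\circ$ is an isomorphism on both the source and the target of $\mathrm{cl}$. Hence $\mathrm{cl}$ is an isomorphism of groups for $X$. The same holds for every open subset of $X$, and likewise for $Y$.

Now let $\psi\colon f^*\cA_Y\to\cA_X$ be a map of algebras. For each open set $V\subset\uY$, it induces a homomorphism $H^{1,1}(V)\to H^{1,1}(f^{-1}V)$, compatibly with restriction. By what we have just proved, these homomorphisms form a map of sheaves $f^{-1}\cE_Y\to\cE_X$. The class of a unit on $V$ comes from the underlying scheme of $V$, and $\psi$ is unital. So the map of sheaves is compatible with the pullback of units, and it defines a virtual morphism over $f$.

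This construction depends only on the homotopy class of $\psi$, and it respects composition. If $\psi$ comes from a virtual morphism $\phi$, then we recover $\phi$ by the naturality of $\mathrm{cl}$.
\end{proof}

\section{Realizations}\label{sec:realizations}

A \defn{realization} $R\colon\SH(-)\to\mathcal{C}(-)$ is a colimit-preserving symmetric monoidal transformation that commutes with pullbacks and with the functors $f_\sharp$. The three realizations used below exist by the universal property of $\SH$ \cite{DrewGallauer}. We make two observations about any such $R$.
\begin{itemize}
\item Since $p_\sharp\one$ is dualizable, $R\,C(T)$ is the pushforward of the unit along $P(T)\to S$, computed in $\mathcal{C}$.
\item The right adjoint of $R$ commutes with restriction to open sets, because $R$ commutes with $j_\sharp$. So Lemma~\ref{lem:universal} also holds for sections $\cB$ with values in algebras in $\mathcal{C}$: natural maps $R\,C(X^\sharp)\to\cB_X$ induce natural maps $R\cA_X\to\cB_X$.
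\end{itemize}

\subsection{Kato--Nakayama spaces}
Let $X$ be of finite type over $\CC$. Its Kato--Nakayama space $\tau\colon\KN(X)\to\uX(\CC)$ consists of the pairs $(x,\lambda)$, where $\lambda\colon\cE_{X,x}\to S^1$ is a homomorphism that sends each unit $u$ to $u(x)/|u(x)|$. It is functorial for virtual morphisms \cite{Howell,DPP}, and $\tau$ is proper when $X$ is a log scheme \cite{KN}. If $X$ is defined over $\RR$, we write $\tau_\RR\colon\KN_\RR(X)\to\uX(\RR)$ for the locus fixed by complex conjugation.

Let $R_\CC$ and $R_\RR$ be the realizations in hypercomplete sheaves of spectra on the complex and real points, and let $\Sph$ denote the constant sheaf of spheres.

\begin{proposition}\label{prop:betti}
For log schemes of finite type over $\CC$, respectively $\RR$, there are isomorphisms of algebras
\[
R_\CC\,\cA_X\cong\tau_*\Sph,\qquad R_\RR\,\cA_X\cong\tau_{\RR*}\Sph,
\]
natural for virtual morphisms.
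\end{proposition}

\begin{proof}
For $T\in\Tors$, the map $P(T)(\CC)\to\KN(T)$ that sends a retraction $r$ to $r/|r|$ is a principal bundle under the contractible group $\Hom(\Lambda,\RR_{>0})$. It therefore induces a natural isomorphism $R_\CC\,C(T)\cong\tau_*\Sph$.

Take $T=X^\sharp$ and pull back along $\KN(X)\to\KN(X^\sharp)$. This gives natural maps $R_\CC\,C(X^\sharp)\to\tau_*\Sph$, and hence natural maps $R_\CC\,\cA_X\to\tau_*\Sph$. Both sides commute with restriction to a complex point, by Theorem~\ref{thm:main}(1) and by topological proper base change. At a point, the map is the isomorphism from the first paragraph. Isomorphisms of hypercomplete sheaves are detected on stalks, so the complex case follows.

The real case is the same, using the principal $\Hom(\Lambda,\RR_{>0})$-bundle $P(T)(\RR)\to\KN_\RR(T)$.
\end{proof}

\subsection{Kummer \'etale cohomology}
Fix $n\ge1$ and a base on which $n$ is invertible. Let $R_{\text{\'et}}$ be the realization in complexes of \'etale sheaves of $\ZZ/n$-modules. Let $\epsilon$ be the projection from the Kummer \'etale topos of a log scheme to its \'etale topos.

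\begin{proposition}
For log schemes of finite type over this base, there is an isomorphism of algebras $R_{\text{\'et}}\,\cA_X\cong R\epsilon_*\ZZ/n$, natural for ordinary morphisms. Hence the functoriality of Kummer \'etale cohomology extends to virtual morphisms.
\end{proposition}

\begin{proof}
Let $T=(S,\Lambda,\cE)$, and let $m$ be a power of $n$. Consider the additive rules that assign a $\mu_m$-torsor to each local section of $\cE$, and that extend the rule assigning to a unit its torsor of $m$th roots. They form a gerbe $g_m\colon\mathcal{G}_m(T)\to S$ with band $\Hom(\Lambda,\mu_m)$. Put $G(T)=\colim_mRg_{m*}\ZZ/n$. The cohomology of a geometric stalk of $G(T)$ is the continuous cohomology of $\Hom(\Lambda,\varprojlim\mu_m)$. This is the exterior algebra on $\Lambda\otimes\ZZ/n(-1)$.

Taking $m$th roots of the values of the universal retraction gives compatible maps $P(T)\to\mathcal{G}_m(T)$. The induced map $G(T)\to R_{\text{\'et}}\,C(T)$ is an isomorphism, because the cohomology of a torus is the exterior algebra on its Kummer classes.

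On the Kummer \'etale site of $X$, the $m$th power map of $\cM_X^{\gp}$ is surjective with kernel $\mu_m$ \cite[Proposition~2.3]{KN}. Taking roots there gives compatible maps from the Kummer \'etale topos of $X$ to the gerbes $\mathcal{G}_m(X^\sharp)$. We obtain natural maps
\[
R_{\text{\'et}}\,C(X^\sharp)\cong G(X^\sharp)\to R\epsilon_*\ZZ/n ,
\]
and hence a map $R_{\text{\'et}}\,\cA_X\to R\epsilon_*\ZZ/n$. By \eqref{eq:stalk}, the source has as its stalk cohomology the exterior algebra on $\bE_{X,x}\otimes\ZZ/n(-1)$. Our map sends the generators to the Kummer classes. It is therefore an isomorphism by \cite[Theorem~2.4]{KN}.
\end{proof}

\section{The little disks operad}\label{sec:disks}

\subsection{The logarithmic model}
We recall what we need from \cite[\S8]{DPP}. For a finite set $A$ with at least two elements, consider the moduli space of stable curves of genus zero over $\ZZ$ with markings $A\sqcup\{\infty\}$. Let $\FM_A$ be the Deligne--Faltings log scheme defined by its boundary divisor and by the tangent line at $\infty$. Then:
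\begin{enumerate}
\item The $\FM_A$ form an operad in the category of virtual morphisms over $\ZZ$.
\item The interior of $\FM_A$ is $\Conf_A(\AF^1)/\mathbb{G}_a$.
\item The operad $\KN(\FM)$ is the Fulton--MacPherson model of the little $2$-disks operad. Under this identification, the map from the complex points of the interior is the quotient by positive dilations, followed by the inclusion of the open stratum.
\end{enumerate}

\subsection{The motivic operad}

\begin{lemma}\label{lem:cells}
In $\SH(\ZZ)$ there is an isomorphism
\[
\Sigma^\infty_+\Conf_n(\AF^1)\cong\bigotimes_{k=1}^{n-1}\bigl(\one\oplus\one(1)[1]^{\oplus k}\bigr).
\]
\end{lemma}

\begin{proof}
Over $S=\Conf_k(\AF^1)$, the scheme $\Conf_{k+1}(\AF^1)$ is the complement of $k$ disjoint sections in $\AF^1_S$. For a union $Z$ of such sections, let $N(Z)$ be the fibre of $\Sigma^\infty_+(\AF^1_S\setminus Z)\to\one$ in $\SH(S)$. If $Z$ and $Z'$ are disjoint, then their complements cover $\AF^1_S$. So Zariski descent and $\AF^1$-invariance give $N(Z\sqcup Z')\cong N(Z)\oplus N(Z')$. For a single section, $N(Z)=\one(1)[1]$.

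The map to $\one$ splits. Indeed, its cofibre $N(Z)[1]$ is the sum of the corresponding cofibres for the single sections, and the map from $\one$ to each of these is zero because $\Gm$ has a point. Thus the relative motive of $\Conf_{k+1}(\AF^1)$ over $S$ is $\one\oplus\one(1)[1]^{\oplus k}$. Push forward to $\Spec\ZZ$ using the projection formula of (S1), and use induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operad}]
The schemes underlying the $\FM_A$ are proper over $\ZZ$. By Proposition~\ref{prop:products}, the functor $h$ sends their products to tensor products, which are the coproducts in $\Alg(\ZZ)$. So $h(\FM)$ is a cooperad of algebras. By Corollary~\ref{cor:DF} and $\AF^1$-invariance,
\[
h(\FM_A)\cong h\bigl(\Conf_A(\AF^1)/\mathbb{G}_a\bigr)\cong h\bigl(\Conf_A(\AF^1)\bigr),
\]
equivariantly for the permutations of $A$. By Lemma~\ref{lem:cells} these objects are dualizable, and their duals $\Sigma^\infty_+\Conf_A(\AF^1)$ are sums of spheres of the stated form. Dualizing the cooperad gives the operad of coalgebras.

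The functor $h$ commutes with base change to $\CC$ on our objects, by Proposition~\ref{prop:products}. For a log scheme $X$ over $\CC$, Proposition~\ref{prop:betti} gives a map of algebras
\[
R_\CC\,h(X)\to\Map\bigl(\Sigma^\infty_+\KN(X),\Sph\bigr),
\]
natural for virtual morphisms. It is an isomorphism when $X$ is the scheme $\FM_A^\circ$, since that scheme is smooth with dualizable motive. The morphism $\FM_A^\circ\to\FM_A$ induces an isomorphism on the left by Corollary~\ref{cor:DF}. It induces one on the right by (3), since a manifold with corners is homotopy equivalent to its interior. So the map is an isomorphism for $\FM_A$ and for products of these. By naturality, it is an isomorphism of cooperads. Dualizing identifies the complex realization with $\Sigma^\infty_+\KN(\FM)$.

Finally, complex conjugation acts on the Fulton--MacPherson space by reflecting configurations. A point of that space is a tree whose vertices carry configurations, taken up to translation and positive dilation. It is fixed exactly when each of these configurations lies on a horizontal line. So $\KN_\RR(\FM)$ is the Fulton--MacPherson operad of the real line, which is a model for the little $1$-disks operad. The map $\Conf_A(\RR)/\RR\to\KN_\RR(\FM_A)$ is again a homotopy equivalence. The argument of the previous paragraph, applied to $R_\RR$, now identifies the real realization.
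\end{proof}

\begin{remark}
Over $\ZZ$, the operad contains both the Gerstenhaber operad, as the homology of its complex realization, and the associative operad, as the homology of its real realization. The second is invisible with rational motivic cohomology as coefficients, since that spectrum has zero real realization. This is one reason to prove Theorem~\ref{thm:main} over the sphere.
\end{remark}

\end{document}
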